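\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mn}{\mathrm{M}_n}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Diam}{diam}

\title{Ultimate contraction and the optimal Wielandt bound for Kraus maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Gaubert and Qu deduced from their formula for Dobrushin's coefficient on
cones that a mixing quantum channel on $\CC^n$ is a strict contraction after
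$n^2-1$ iterations. We show that $(n-1)(\lfloor n/2\rfloor+1)+1$ iterations
suffice, so that the worst case is $n^2/2+O(n)$. This follows from a lower
bound on the rank of the iterates of a state, which is attained for every
dimension and every rank. The same bound yields the optimal quantum Wielandt
inequality: the largest index of primitivity of a channel on $\CC^n$ is
exactly $n^2-n+1$.
\end{abstract}

\maketitle

\section{Introduction}
A row stochastic matrix $A$ of size $n$ contracts the total variation
distance at the rate
\begin{equation}\label{e-dob}
\delta(A)=1-\min_{i<j}\sum_{s=1}^n\min(A_{is},A_{js}) .
\end{equation}
This rate may be $1$ although the chain converges, and one must then pass to
a power of $A$. When $A$ is primitive, the theorems of
Wielandt~\cite{Wie} and of Akelbek and Kirkland~\cite{AK} say which power:
\begin{align}
A^k\text{ has positive entries}&\qquad\text{for } k\geq n^2-2n+2,\label{e-wie}\\
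\delta(A^k)<1&\qquad\text{for } k\geq\lceil (n^2-2n+2)/2\rceil .\label{e-ak}
\end{align}
Both bounds are attained. Thus, in the worst case, contraction occurs twice
as early as positivity.

Gaubert and Qu~\cite{GQ} extended~\eqref{e-dob} to Markov operators on cones.
Their principal application concerns a Kraus map, or quantum channel, $\Psi$
and its adjoint $\Phi$, acting on the space $\Mn$ of complex $n\times n$
matrices:
\[
\Psi(\rho)=\sum_{i=1}^m V_i\rho V_i^*,\qquad
\Phi(X)=\sum_{i=1}^m V_i^*XV_i,\qquad \sum_{i=1}^mV_i^*V_i=I .
\]
Let $\|\Phi\|_H$ be the contraction rate of $\Phi$ on Hermitian matrices for
Hopf's oscillation seminorm $\lambda_{\max}-\lambda_{\min}$. It is also the
contraction rate of $\Psi$ on density matrices for the trace norm, and their
formula gives
\begin{equation}\label{e-gq}
\|\Phi\|_H=\frac12\max_{u,v\text{ orthonormal}}\|\Psi(uu^*)-\Psi(vv^*)\|_1 .
\end{equation}
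The map $\Psi$ is \emph{mixing} if there is a density matrix $\pi$ such that
$\Psi^k(\rho)\to\pi$ for all density matrices $\rho$. It is \emph{primitive}
if in addition $\pi$ is positive definite. The ultimate contraction theorem
of~\cite[\S7]{GQ} states that $\Psi$ is mixing if and only if
$\|\Phi^k\|_H<1$ for some $k$, and that one can then take $k\leq n^2-1$.

Formula~\eqref{e-gq} is an identity, and we use it as it stands. What we
improve is the ultimate contraction theorem. Set
\[
k_n:=(n-1)(\lfloor n/2\rfloor+1)+1=
\begin{cases}(n^2+1)/2& n\text{ odd},\\ (n^2+n)/2& n\text{ even}.\end{cases}
\]
By an \emph{output} of $\Psi^k$ we mean the image of a density matrix.

\begin{theo}[Ultimate contraction of Kraus maps]\label{th-main}
Let $n\geq2$ and let $\Psi$ be a mixing Kraus map on $\Mn$, with invariant
density matrix $\pi$.
\begin{itemize}
\item[(i)] We have $\|\Phi^{k_n}\|_H<1$.
\item[(ii)] If an output of $\Psi^k$ has rank $r$, and its range does not
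contain the range of $\pi$, then
\[ k\leq (n-1)(r+1). \]
\item[(iii)] If $\Psi$ is primitive, any two outputs of $\Psi^{k_n}$ have a
common nonzero positive semidefinite lower bound.
\item[(iv)] If $\Psi$ is primitive, all the outputs of $\Psi^{n^2-n+1}$ are
positive definite.
\end{itemize}
The inequality in (ii) is attained for all $n$ and all $1\leq r\leq n-1$. The
exponent in (iv) is optimal for all $n$, and the exponent in (iii) is optimal
for all odd $n$. The exponent in (i) exceeds the optimal one by less than
$3n/2$.
\end{theo}

These assertions are proved in Theorems~\ref{th-rank}, \ref{th-dob}
and~\ref{th-wie}, Corollaries~\ref{c-index} and~\ref{c-overlap}, and
Example~\ref{ex-sharp}. Assertion~(i) extends~\eqref{e-ak} with the same
leading term. We do not determine the exact optimal exponent in~(i).
Assertion~(iv) extends~\eqref{e-wie}, and shows that noncommutativity costs
exactly $n-1$ further steps.

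Two lines of earlier work lead to Theorem~\ref{th-main}. The first concerns
zero-error communication: $\|\Phi^k\|_H=1$ means that one bit can be stored
without error for $k$ steps. Singh, Rahaman and Datta~\cite{SRD} call the
least $k$ with $\|\Phi^k\|_H<1$ the classical scrambling time of the channel.
They bound it by $n^2$, and exhibit channels for which it equals the value
in~\eqref{e-ak}. The bound $n^2$ is still the one used in recent
work~\cite{HGNW}. To our knowledge, the factor $2$ between the upper and
lower bounds had not been reduced.

The second concerns the \emph{index of primitivity}, the least $k$ for which
all the outputs of $\Psi^k$ are positive definite. Sanz, P\'erez-Garc\'ia,
Wolf and Cirac~\cite{SPWC} proved that it is $O(n^4)$ and asked for the
optimal bound. The problem reappears as Question~2 in~\cite{CGP}.
Micha\l ek and Shitov~\cite{MS} obtained $O(n^2\log n)$, and a preprint of
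Shitov~\cite{Shi}, which we quote from memory and do not use, gives
$n^2+2n-4$. These three bounds also apply to the length at which the products
of the $V_i$ span $\Mn$, a quantity which we do not study.
Rahaman~\cite{Rah} obtained $2(n-1)^2$ for trace preserving Schwarz maps.
Aubrun and Bai~\cite{AB} found the optimal value $3$ for $n=2$.
Assertion~(iv) answers the question in every dimension.

The proof of~(ii) compares two estimates for the span of the products of $k$
Kraus operators. This space gains a dimension at each step. On the other
hand, an output of rank $r$ confines it to a space of dimension $nr$. To
replace $nr$ by the optimal $(n-1)r$, we run the comparison on commutators.

\section{Kraus spaces and the recurrent subspace}\label{sec-pre}
Until the end of Section~\ref{sec-rank}, $\Psi$ is mixing. We call
$R:=\im\pi$ the \emph{recurrent subspace}, and $\cV:=\Span\{V_1,\dots,V_m\}$
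the \emph{Kraus space}. A product of subspaces denotes the span of the
products of their elements, and $\cV^0=\CC I$. The range of a sum of positive
semidefinite matrices is the sum of their ranges. Hence
\begin{equation}\label{e-range}
\im\Psi^k(\rho)=\cV^k\im\rho\qquad(\rho\succeq0).
\end{equation}
In particular $\cV R=R$, so an inclusion $R\subset\cV^kx$ persists when $k$
increases. Since $\Psi$ preserves the trace, $\cV^kx\neq0$ for all $x\neq0$.

\begin{example}
A stochastic matrix $A$ is represented by the Kraus operators
$\sqrt{A_{ij}}\,e_je_i^*$. Then $\cV^ke_i$ is spanned by the states which
can be reached from $i$ in exactly $k$ steps, and $R$ is spanned by the
recurrent states.
\end{example}

For $x\neq0$ we set
\[
S_j(x):=\CC x+\cV x+\dots+\cV^jx .
\]
Since $S_{j+1}(x)=\CC x+\cV S_j(x)$, this sequence increases strictly until it
becomes constant. So $S_{n-1}(x)$ is invariant under $\cV$. The restrictions
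of the $V_i$ to this subspace define a Kraus map, namely the restriction of
$\Psi$ to the matrices supported on it. This map is mixing, with the same
limit $\pi$. In particular,
\begin{equation}\label{e-RS}
R\subset S_{n-1}(x).
\end{equation}
We need the stronger fact that a single $\cV^kx$ contains $R$. When $\pi$ is
singular, this does not follow from $\Psi^k(xx^*)\to\|x\|^2\pi$ by continuity.

\begin{lemma}\label{l-event}
For every $x\neq0$, we have $R\subset\cV^kx$ for all large $k$.
\end{lemma}
\begin{proof}
After restriction we may assume that $S_{n-1}(x)=\CC^n$. Let $\Sigma$ be the
set of nonzero eigenvalues of $\Psi$, and let $\Pi_\alpha$ be the spectral
projector for $\alpha\in\Sigma$. Since $\Psi$ is mixing,
$\Pi_1(Z)=\trace(Z)\pi$, and $|\alpha|<1$ for $\alpha\neq1$. Choose
$\mu\in\Sigma$ of least modulus, with eigenvector $\xi\in\Mn$.

Let $\cW_k$ be the span of the maps $Z\mapsto XZB$ with $X\in\cV^k$ and
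$B\in\Mn$. Then $\cW_k\cW_l\subset\cW_{k+l}$, $\Psi\in\cW_1$, and the map
$\Lambda_0(Z):=Z\xi^*$ belongs to $\cW_0$. For $\alpha,\beta\in\Sigma$ and a
linear self-map $\Gamma$ of $\Mn$, put
\[
D_{\alpha,\beta}(\Gamma):=\beta\Psi\Gamma-\alpha\Gamma\Psi
=\beta(\Psi-\alpha)\Gamma-\alpha\Gamma(\Psi-\beta).
\]
The operators $D_{\alpha,\beta}$ commute, and send $\cW_k$ into $\cW_{k+1}$.
They preserve each of the blocks $\{\Pi_{\alpha'}\Gamma\Pi_{\beta'}\}$, and
$D_{\alpha,\beta}^N$ vanishes on the block $(\alpha,\beta)$ for $N=2n^2$.
Therefore
\[
\Lambda:=\Big(\prod_{(\alpha,\beta)\in\Sigma^2\setminus\{(1,\mu)\}}
D_{\alpha,\beta}^N\Big)(\Psi^N\Lambda_0\Psi^N)
\]
belongs to some $\cW_k$ and satisfies $\Lambda=\Pi_1\Lambda\Pi_\mu$. Moreover,
\[
\Lambda(\xi)=\Pi_1\Lambda(\xi)=\mu^N\trace(\xi\xi^*)
\prod_{(\alpha,\beta)\neq(1,\mu)}(\beta-\alpha\mu)^N\;\pi .
\]
This is not zero, because $\beta=\alpha\mu$ forces $|\alpha|\geq1$, hence
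$(\alpha,\beta)=(1,\mu)$. Thus $\Lambda(Z)=\phi(Z)\pi$ for a nonzero linear
form $\phi$. As the spaces $\cV^jx$ span $\CC^n$, there are $j$,
$y\in\cV^jx$ and $a\in\CC^n$ with $\phi(ya^*)\neq0$. Then
$R=\im\Lambda(ya^*)\subset\cV^ky\subset\cV^{k+j}x$.
\end{proof}

In the next two sections, we fix a vector $u\neq0$ and an integer $K\geq0$.
We write $U_k:=\cV^ku$ and $S_j:=S_j(u)$, and we assume that
\begin{equation}\label{e-stand}
S_{n-1}=\CC^n,\qquad R\not\subset U_K,\qquad r:=\dim U_K\geq1 .
\end{equation}
Our aim is the inequality $K\leq(n-1)(r+1)$.

\section{Growth of generic products of Kraus operators}\label{sec-generic}
A property holds for a \emph{generic} point of an irreducible variety if it
holds on a nonempty Zariski open subset. Finitely many generic properties
hold simultaneously. If a property holds for generic $(a,b)$, then for
generic $a$ it holds for generic $b$. The span of finitely many vectors which
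depend polynomially on a point has its largest dimension at a generic point.

A \emph{generic product} of length $a$ is a matrix $A_a\cdots A_1$, where
$(A_1,\dots,A_a)$ is generic in $\cV\times\dots\times\cV$. Such products span
$\cV^a$. Let $s_a$ be their rank, so that $n=s_0\geq s_1\geq\dots\geq1$. Let
$\nu$ be the least integer with $s_{\nu+1}=s_\nu$, and put $s:=s_\nu$. Then
\[
s+\nu\leq n,
\]
and $\nu=0$ if and only if $\cV$ contains an invertible matrix.

Deleting the leftmost factor of a generic product of length $\nu+1$ does not
change its kernel. By induction, a generic product of any length $a\geq\nu$
has the same kernel as the product of its $\nu$ rightmost factors. It
therefore has rank $s$, and it has the same range as the product of its $\nu$
leftmost factors.

For subspaces $\mathcal X\subset\Mn$ and $E\subset\CC^n$, the dimension of
$P\mathcal XQ$ depends on $P,Q$ only through $\ker P$ and $\im Q$, and the
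dimension of $PE$ depends on $P$ only through $\ker P$. Consequently,
\emph{for independent generic products $P,Q$, these dimensions do not depend
on the lengths of $P$ and $Q$, provided these lengths are at least $\nu$}.
Below, $P$ and $Q$ denote products of length $\nu$. We set
\[
f(k):=\max_{P,Q}\,\dim P\cV^kQ .
\]

\begin{lemma}\label{l-growth}
We have $f(k)\geq k+1$ for $0\leq k\leq K-2\nu+1$.
\end{lemma}
\begin{proof}
We have $f(0)=1$, and the inclusion $P\cV^kAQ\subset P\cV^{k+1}Q$, for
$A\in\cV$, shows that $f$ is nondecreasing. It suffices to prove that
$f(k+1)=f(k)$ implies $R\subset U_{k+2\nu}$.

Suppose that $f(k+1)=f(k)$. For generic $P,Q$ and generic $A,B\in\cV$, a
comparison of dimensions gives $PB\cV^{k+1}Q=PB\cV^kAQ$. Fixing $P,Q,A$ and
summing over $B$, we get $P\cV^{k+2}Q=P\cV^{k+1}AQ$. Hence $f(k+2)=f(k+1)$,
and by induction $f(k+j)=f(k)$ for all $j\geq0$.

Now fix $Q$ such that $x:=Qu\neq0$ and $\dim P\cV^kQ=f(k)$ for generic $P$.
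By Lemma~\ref{l-event} there is $j$ with $R\subset\cV^{k+j}x$. Let
$P'=PA_j\cdots A_1$ be a generic product of length $\nu+j$. The space
$P'\cV^kQ$ has dimension $f(k)$, and it is contained in $P\cV^{k+j}Q$, which
has dimension at most $f(k)$. So the two spaces are equal, and
\[
P'\cV^kx=P\cV^{k+j}x\supset PR\supset P'R .
\]
Thus $R\subset\cV^kx+\ker P'$. If $P''$ is the product of the $\nu$ rightmost
factors of $P'$, then $\ker P''=\ker P'$, so
$P''R\subset P''\cV^kx\subset U_{k+2\nu}$. The matrices $P''$ obtained in
this way span $\cV^\nu$. Hence $R=\cV^\nu R\subset U_{k+2\nu}$.
\end{proof}

\begin{rem}
For $\nu=0$ we have $f(k)=\dim\cV^k$. The strict growth of this sequence is
due to P\'erez-Garc\'ia, Verstraete, Wolf and Cirac~\cite{PVWC}, and is used
in~\cite{SPWC}. As far as we recall, generic products also serve to handle
singular Kraus spaces in~\cite{Shi}. We claim no novelty for
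Lemma~\ref{l-growth} in the primitive case.
\end{rem}

We next bound $f(k)$ from above, by evaluating the matrices of $\cV^k$ on
vectors taken from the beginning of the orbit of $u$.

\begin{prop}\label{p-sing}
If $\cV$ contains no invertible matrix, then $K<(n-1)(r+1)$.
\end{prop}
\begin{proof}
Let $d(j)$ be the generic dimension of $QS_j$, so that $d(0)=1$ and
$d(n-1)=s$. If $d(j+1)=d(j)$, then $QBS_{j+1}=QBS_j\subset QS_{j+1}$ for
generic $Q$ and $B\in\cV$, whence $QS_{j+2}=QS_{j+1}$. So $d$ increases
strictly until it reaches $s$, and $QS_{s-1}=\im Q$ for generic $Q$. We can
thus choose $x_i\in U_{t_i}$, with $t_i\leq s-1$, such that
$Qx_1,\dots,Qx_s$ is a basis of $\im Q$.

For $X\in\cV^k$, the matrix $PXQ$ is determined by the $s$ vectors
$PXQx_i\in PU_{k+\nu+t_i}$. For $j\leq K$ and generic factors, we have
\[
\dim PU_j=\dim PA_{K-j}\cdots A_1U_j\leq\dim U_K=r .
\]
Hence $f(k)\leq sr$ for $0\leq k\leq K-\nu-s+1$. Take
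$k=K-\nu-\max(\nu,s)+1$. Then $k+1\leq sr$, by Lemma~\ref{l-growth} if
$k\geq0$, and trivially otherwise. Since $\nu\geq1$, $s\geq1$ and
$s+\nu\leq n$, we have $sr\leq(n-1)r-(\nu-1)$ and
$\nu+\max(\nu,s)\leq n+\nu-1$. Therefore
\[
K\leq sr+\nu+\max(\nu,s)-2\leq(n-1)r+n-2 .\qedhere
\]
\end{proof}

\begin{prop}\label{p-trans}
If $\cV$ contains an invertible matrix and $R\neq\CC^n$, then
$K<(n-1)(r+1)$.
\end{prop}
\begin{proof}
Let $A\in\cV$ be invertible. Put $n_0:=\dim R$, $r':=\dim(U_K\cap R)$ and
$r'':=r-r'$. By~\eqref{e-stand}, $r'\leq n_0-1$ and $u\notin R$. As $AR=R$, we
get $A^Ku\notin R$, so $r''\geq1$. It follows that
$n_0r''\geq n_0-1+r''\geq r$.

We may assume that $k:=K-n+1\geq0$. Choose a basis $x_1,\dots,x_n$ of $\CC^n$
with $x_i\in U_{t_i}$ and $t_i\leq n-1$. For $X\in\cV^k$, the vectors
$A^{n-1-t_i}Xx_i$ lie in $U_K$. Some $n-n_0$ of the $x_i$ form a basis modulo
$R$. So the maps induced on $\CC^n/R$ by the elements of $\cV^k$ form a space
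of dimension at most $(n-n_0)r''$. If $X$ induces the zero map, the $n$
vectors $A^{n-1-t_i}Xx_i$, which determine $X$, lie in $U_K\cap R$. Together
with Lemma~\ref{l-growth}, this gives
\[
K-n+2\leq\dim\cV^k\leq(n-n_0)r''+nr'=nr-n_0r''\leq(n-1)r .\qedhere
\]
\end{proof}

\section{Growth of spaces of commutators}\label{sec-comm}
In this section, we treat the remaining case: we assume that $R=\CC^n$, and
that the set $\cV^\times$ of invertible elements of $\cV$ is nonempty. The
preceding count would now give only $K\leq nr+n-2$. To improve it, we write
$[A,X]=AX-XA$ and consider
\[
h(k):=\max_{A\in\cV^\times}\,\dim[A,\cV^k] .
\]
Note that $[A,\cV^k]\subset\cV^{k+1}$. We shall see that $h$ can only stall
when a power of $\cV$ is invariant under conjugation. The next lemma deals
with this situation.

\begin{lemma}\label{l-normal}
Let $l\geq n-1$, and suppose that $A\cV^lA^{-1}=\cV^l$ for generic
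$A\in\cV^\times$. Then $\cV^lx=\CC^n$ for all $x\neq0$.
\end{lemma}
\begin{proof}
The group $G:=\{g\in\mathrm{GL}_n(\CC): g\cV^lg^{-1}=\cV^l\}$ is Zariski
closed, so it contains $\cV^\times$. Fix $A\in\cV^\times$, and let $G^\circ$
be the identity component of $G$. Being connected, $\cV^\times$ is contained
in $AG^\circ$. Hence $\cV^kx\subset A^k\Span(G^\circ x)$, and
Lemma~\ref{l-event} shows that $G^\circ$ acts irreducibly on $\CC^n$.

We use two standard facts. First, a connected algebraic subgroup of
$\mathrm{GL}_n(\CC)$ which acts irreducibly is reductive with scalar center,
and a Borel subgroup of it fixes exactly one line, the highest weight
line~\cite[\S31.3]{Hum}. Second, by Borel's fixed point
theorem~\cite[\S21.2]{Hum}, a Borel subgroup has a fixed point in every
nonempty closed subset of the projective space which it preserves.

Let $\cO$ be the closure of the $G^\circ$-orbit of the highest weight line. It
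is irreducible. By the two facts, it is the smallest nonempty closed
$G^\circ$-invariant subset of $\mathbb P(\CC^n)$. Since $G^\circ$ is normal in
$G$, it follows that $A\cO=\cO$.

Let $d(k)$ be the generic dimension of $\cV^kx$ for $\CC x\in\cO$. The
inclusion $\cV^kAx\subset\cV^{k+1}x$ shows that $d$ is nondecreasing. If
$d(k+1)=d(k)$, this inclusion is generically an equality, and multiplying it
by $\cV$ gives $d(k+2)=d(k+1)$. As $d(0)=1$, and $d(k)=n$ for large $k$ by
Lemma~\ref{l-event}, we get $d(l)=n$.

The set of lines $\CC x$ such that $\cV^lx\neq\CC^n$ is closed. It is
$G$-invariant, because $\cV^lgx=g\cV^lx$ for $g\in G$. We have just shown that
it does not contain $\cO$. So it is empty.
\end{proof}

\begin{lemma}\label{l-lower}
If $K\geq2n-4$, then $h(k)\geq k$ for $0\leq k\leq K$.
\end{lemma}
\begin{proof}
Since $[A,X]A=[A,XA]$, we have $[A,\cV^{j-1}]A\subset[A,\cV^j]$, so $h$ is
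nondecreasing. Suppose that $h(j)=h(j-1)$ for some $1\leq j\leq K$. For
generic $A$, the inclusion is then an equality, and every $Y\in\cV^j$
satisfies
\[
AYA^{-1}-Y=[A,Y]A^{-1}\in[A,\cV^{j-1}]\subset\cV^j .
\]
So $A\cV^lA^{-1}=\cV^l$ for $l=j$, and therefore for every multiple $l$ of
$j$. The least positive multiple $l\geq n-1$ is at most $\max(j,2n-4)\leq K$.
Lemma~\ref{l-normal} gives $U_l=\CC^n$, which contradicts~\eqref{e-stand}.
\end{proof}

\begin{lemma}\label{l-upper}
If $K\geq n-1$, then $h(K-n+1)\leq(n-1)r$.
\end{lemma}
\begin{proof}
Put $k:=K-n+1$, and let $A\in\cV^\times$ be generic. Observe that
\begin{equation}\label{e-eval}
A^{n-2-t}\,Yx\in U_K\qquad\text{for all }Y\in[A,\cV^k],\quad x\in U_t,\quad
0\leq t\leq n-2 .
\end{equation}

\emph{Case 1: $S_{n-2}\neq\CC^n$.} Then $\dim S_j=j+1$ for $0\leq j\leq n-1$.
Set $S_{-1}=0$. For $0\leq j\leq n-2$, an element of $\cV$ induces a map
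between the lines $S_j/S_{j-1}$ and $S_{j+1}/S_j$. This map is nonzero for
some element of $\cV$, hence for the generic element $A$. So
$u,Au,\dots,A^{n-1}u$ is a basis of $\CC^n$.

By~\eqref{e-eval}, the map $Y\mapsto(A^{n-2-t}YA^tu)_{0\leq t\leq n-2}$ sends
$[A,\cV^k]$ into $(U_K)^{n-1}$. It suffices to show that it is injective. If
$Y=[A,X]$ is in its kernel, then $XA^{t+1}u=AXA^tu$ for $t\leq n-2$, so
$XA^tu=A^tXu$ for $t\leq n-1$. Write $Xu=p(A)u$ for a polynomial $p$. Then $X$
and $p(A)$ agree on a basis, and $Y=0$.

\emph{Case 2: $S_{n-2}=\CC^n$.} Choose a basis $x_1,\dots,x_n$ with
$x_i\in U_{t_i}$ and $b_i:=n-2-t_i\geq0$. Let $\zeta_1,\dots,\zeta_n$ be the
dual basis of row vectors. By~\eqref{e-eval}, $[A,\cV^k]$ is contained in
\[
\cD:=\{Y\in\Mn: A^{b_i}Yx_i\in U_K\text{ for }1\leq i\leq n\},
\]
which has dimension $nr$. It remains to show that $\cD\cap[A,\Mn]$ has
codimension at least $r$ in $\cD$.

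Let $q$ be the minimal polynomial of $A$. For each root $\lambda$ of $q$, put
$q_\lambda(z):=q(z)/(z-\lambda)$. As $q_\lambda(A)\neq0$, one of the row
vectors $\zeta_iA^{-b_i}q_\lambda(A)=\zeta_iq_\lambda(A)A^{-b_i}$ is nonzero.
So, for generic scalars $c_i$, the row vector
\[
\eta:=\sum_{i=1}^n c_i\zeta_iA^{-b_i}
\]
satisfies $\eta\,q_\lambda(A)\neq0$ for all $\lambda$. In the $\CC[z]$-module
of row vectors, where $z$ acts by $A$, the annihilator of $\eta$ is therefore
$(q)$. By the cyclic decomposition theorem, $\eta$ generates a direct summand
isomorphic to $\CC[z]/(q)$. Hence $\eta$ can be sent to any element by a
module endomorphism. In other words, every row vector has the form $\eta T$,
where $T$ commutes with $A$.

For $y\in U_K$, the matrix $Y_y:=\sum_ic_iA^{-b_i}y\zeta_i$ belongs to $\cD$.
It is congruent to $y\eta$ modulo $[A,\Mn]$, because $A^{-b_i}$ is a
polynomial in $A$ and $[p(A),\Mn]\subset[A,\Mn]$ for every polynomial $p$. If
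$Y_y\in[A,\Mn]$, it follows that $\eta Ty=\trace(Ty\eta)=0$ for every $T$
commuting with $A$, and so $y=0$. Thus $y\mapsto Y_y$ induces an injection of
$U_K$ into $\cD/(\cD\cap[A,\Mn])$.
\end{proof}

\section{The rank of the iterates of a Kraus map}\label{sec-rank}
\begin{theo}[Optimal rank growth]\label{th-rank}
Let $\Psi$ be a mixing Kraus map on $\Mn$, and let $\rho$ be a density matrix.
If $R\not\subset\im\Psi^K(\rho)$, then
\[
K\leq(n-1)\big(\rank\Psi^K(\rho)+1\big).
\]
\end{theo}
\begin{proof}
Choose a nonzero $u\in\im\rho$. By~\eqref{e-range}, the space $U_K=\cV^Ku$
does not contain $R$, and $r:=\dim U_K\leq\rank\Psi^K(\rho)$. Restricting the
Kraus operators to $S_{n-1}(u)$ leaves $R$ and $U_K$ unchanged, and does not
increase $n$. So we may assume~\eqref{e-stand}.

By Propositions~\ref{p-sing} and~\ref{p-trans}, only the case of
Section~\ref{sec-comm} remains. If $K\leq2n-2$, there is nothing to prove.
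Otherwise, Lemmas~\ref{l-lower} and~\ref{l-upper} give
\[
K-n+1\leq h(K-n+1)\leq(n-1)r .\qedhere
\]
\end{proof}

In each dimension, a single channel attains this bound for all the ranks.

\begin{example}\label{ex-sharp}
Let $e_0,\dots,e_{n-1}$ be an orthonormal basis of $\CC^n$, with $n\geq2$, and
\[
V_1:=\sum_{i=0}^{n-2}e_{i+1}e_i^*,\qquad
V_2:=\frac{1}{\sqrt2}(e_0+e_1)e_{n-1}^* .
\]
Then $V_1^*V_1+V_2^*V_2=I$. Consider the basis given by $w_i:=e_i+e_{i+1}$ for
$i\leq n-2$, and $w_{n-1}:=e_{n-1}$. We have
\[
V_1w_i=w_{i+1}\quad(i\leq n-2),\qquad V_2w_{n-2}=V_2w_{n-1}=w_0/\sqrt2,
\]
and the other vectors $V_jw_i$ vanish. So $\cV^tw_0$ is spanned by the $w_i$
such that a walk of length $t$ leads from $0$ to $i$ in Wielandt's digraph.
This digraph has the arcs $i\to i+1$ on $\mathbb Z/n\mathbb Z$, together with
the shortcut $n-2\to0$, which advances by $2$. A walk of length $t$ starting
at $0$ can use the shortcut any number of times between $0$ and
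$\lfloor t/(n-1)\rfloor$, and no more. Since $\cV^je_0=\CC e_j$ for
$j\leq n-1$, and $\cV^ne_0=\CC w_0$, we obtain
\begin{equation}\label{e-example}
\cV^{n+t}e_0=\Span\big\{w_{i\bmod n}:\ t\leq i\leq t+\lfloor t/(n-1)\rfloor\big\}
\qquad(t\geq0).
\end{equation}

If $x\neq0$, and $i$ is the index of its first nonzero coordinate in the basis
$(e_j)$, then $V_2V_1^{n-1-i}x$ is a nonzero multiple of $w_0$. Hence all the
outputs of $\Psi^k$ are positive definite for $k\geq n+(n-1)^2$.
By~\eqref{e-gq}, such a power is a strict contraction, so $\Psi$ is primitive.

Now let $1\leq r\leq n-1$ and $K=(n-1)(r+1)$. Taking $t=r(n-1)-1$
in~\eqref{e-example}, we find that $\Psi^K(e_0e_0^*)$ has rank $r$. So
equality holds in Theorem~\ref{th-rank}.
\end{example}

\begin{rem}
The slowest vertex of Wielandt's digraph corresponds to $w_{n-1}=e_{n-1}$. In
the example, the superpositions $e_0,\dots,e_{n-2}$ of the $w_i$ lead to this
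vertex without losing purity. They account for the $n-1$ steps by which
Theorem~\ref{th-main}(iv) differs from~\eqref{e-wie}.
\end{rem}

\section{Application to Dobrushin's ergodicity coefficient}\label{sec-dob}
Two density matrices are at trace distance $2$ exactly when their ranges are
orthogonal. Thus~\eqref{e-gq} and~\eqref{e-range} give the following criterion
of~\cite[\S7]{GQ}, valid for every Kraus map:
\begin{equation}\label{e-crit}
\|\Phi^k\|_H=1\iff\cV^ku\perp\cV^kv\ \text{ for some nonzero }u,v .
\end{equation}
Equivalently, $\|\Phi^k\|_H=1$ if and only if the subspace
$\mathcal G_k:=\{X^*Y:X,Y\in\cV^k\}^\perp$ of $\Mn$ contains a matrix of rank
one. We first bound the time for which $p$ messages can remain perfectly
distinguishable.

\begin{prop}\label{p-messages}
Let $\Psi$ be mixing, and let $p\geq2$. If $\Psi^K$ has $p$ outputs with
pairwise orthogonal ranges, then $K\leq(n-1)(\lfloor n/p\rfloor+1)$.
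\end{prop}
\begin{proof}
One of the ranges has dimension at most $\lfloor n/p\rfloor$. If it does not
contain $R$, Theorem~\ref{th-rank} applies. Otherwise, another of the ranges
is orthogonal to $R$, so $\cV^Kv\perp R$ for some $v\neq0$. Since
$\sum_iV_i^*V_i=I$, the relation $\cV E\perp\cV F$ implies $E\perp F$, for any
subspaces $E,F$. As $\cV R=R$, we get $\cV^jv\perp R$ for all $j\leq K$. In
view of~\eqref{e-RS}, this forces $K\leq n-2$.
\end{proof}

\begin{theo}[Finite criterion for ultimate contraction]\label{th-dob}
For a Kraus map on $\Mn$, with $n\geq2$, these assertions are equivalent:
\begin{itemize}
\item[(1)] $\Psi$ is mixing;
\item[(2)] $\|\Phi^{k_n}\|_H<1$;
\item[(3)] $\mathcal G_{k_n}$ contains no matrix of rank one.
\end{itemize}
\end{theo}
\begin{proof}
The implication (1)$\Rightarrow$(2) follows from~\eqref{e-crit} and from
Proposition~\ref{p-messages} with $p=2$. If (2) holds, then $\Psi^{k_n}$ is a
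strict contraction of the set of density matrices, and Banach's fixed point
theorem gives~(1). The equivalence of (2) and (3) was recalled above.
\end{proof}

\begin{coro}\label{c-index}
Let $c_n$ be the least integer $k$ such that $\|\Phi^k\|_H<1$ for all mixing
Kraus maps on $\Mn$. Then
\[
\lceil(n^2-2n+2)/2\rceil\leq c_n\leq k_n .
\]
In particular, $c_n=n^2/2+O(n)$.
\end{coro}
\begin{proof}
The upper bound is Theorem~\ref{th-dob}. By~\cite[Theorem~1.2]{SRD}, there is
a mixing channel for which the least such $k$ equals the left-hand side; see
also~\cite{AK}.
\end{proof}

\begin{rem}
The two bounds differ by $n-1$ when $n$ is odd, and by $3n/2-1$ when $n$ is
even. We leave the exact value of $c_n$ open. The exponent $k_n$ is smaller
than the exponent $n^2-1$ of~\cite{GQ} for all $n\geq3$.
\end{rem}

By~\eqref{e-dob}, the condition $\delta(A)<1$ means that any two rows of $A$
have a common nonzero nonnegative lower bound. For density matrices, having a
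common nonzero positive semidefinite lower bound means that the ranges
intersect nontrivially. This is stronger than not being orthogonal. For this
stronger form of Dobrushin's condition, the exponent $k_n$ is exact in odd
dimension.

\begin{coro}[Common lower bounds]\label{c-overlap}
If $\Psi$ is primitive, the ranges of any two outputs of $\Psi^{k_n}$
intersect nontrivially. For odd $n\geq3$, the exponent $k_n$ cannot be
lowered.
\end{coro}
\begin{proof}
By Theorem~\ref{th-rank}, every output of $\Psi^{k_n}$ has rank greater than
$n/2$, which proves the first assertion. For the second one, let $n=2b+1$,
$K=k_n-1=(n-1)(b+1)$, and $t=K-n=b(n-1)-1$. In Example~\ref{ex-sharp}, we have
$\cV^Ke_b=\cV^{K+b}e_0$. With indices taken modulo $n$,
formula~\eqref{e-example} gives
\[
\cV^Ke_0=\Span\{w_t,\dots,w_{t+b-1}\},\qquad
\cV^Ke_b=\Span\{w_{t+b},\dots,w_{t+2b}\}.
\]
These subspaces have zero intersection. The same holds at all earlier times,
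because $\cV^jx\neq0$ for $x\neq0$.
\end{proof}

\section{Application to Birkhoff's contraction ratio and to the index of primitivity}
Let $d_H$ be Hilbert's projective metric on the positive definite matrices,
\[
d_H(X,Y):=\log\inf\{\beta/\alpha:\ \alpha,\beta>0,\ \alpha X\preceq Y\preceq\beta X\}.
\]
For primitive $\Psi$, let $\Diam\Psi^k$ be the diameter in this metric of the
image of the positive definite matrices under $\Psi^k$. By Birkhoff's
theorem~\cite{Bir}, the contraction ratio of $\Psi^k$ for $d_H$ is
$\tanh(\frac14\Diam\Psi^k)$. This number is an upper bound for
$\|\Phi^k\|_H$, see~\cite[\S5]{GQ}. We can now say exactly how long one may
have to wait for it to drop below $1$.

\begin{theo}[Optimal quantum Wielandt inequality]\label{th-wie}
Let $\Psi$ be a primitive Kraus map on $\Mn$, with $n\geq2$, and let
$k\geq n^2-n+1$. Then all the outputs of $\Psi^k$ are positive definite, and
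$\Diam\Psi^k<\infty$. For the map of Example~\ref{ex-sharp}, both conclusions
fail at $k=n^2-n$.
\end{theo}
\begin{proof}
A singular output has rank at most $n-1$, so Theorem~\ref{th-rank} would give
$k\leq(n-1)n$. Hence all the outputs are positive definite. By compactness
they lie between $\epsilon I$ and $I$ for some $\epsilon>0$, so the diameter
is finite.

In Example~\ref{ex-sharp}, the matrix $\Psi^{n^2-n}(e_0e_0^*)$ has rank $n-1$.
If $\Delta:=\Diam\Psi^{n^2-n}$ were finite, then, the traces being equal, we
would have $\Psi^{n^2-n}(\rho)\succeq e^{-\Delta}\pi$ for all positive
definite density matrices $\rho$. By continuity this would hold for
$\rho=e_0e_0^*$, a contradiction.
\end{proof}

\begin{rem}
For $n=2$ we recover the value $3$ of Aubrun and Bai~\cite{AB}. They also
show that a primitive map on $\mathrm M_2$ which is only assumed to be
positive can have index $4$. So complete positivity cannot be dropped from
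Theorem~\ref{th-wie}.
\end{rem}

\end{document}
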